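\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\IZ{\mathbb{Z}}
\def\bI{\mathbf{1}}
\def\eps{\varepsilon}
\def\Lip{\operatorname{Lip}}
\def\cat{\operatorname{cat}}

\begin{document}
\title{Optimal bounds for decay of correlations\\ from the classical renewal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic formula of Vaienti and Zhang for
correlations of nonuniformly hyperbolic maps. On a tower with independent
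columns, correlations factor through one scalar renewal sequence, which we
estimate directly. No operator renewal theory, Wiener lemma or coupling lemma
for the slowly mixing map is needed. Our estimate does not assume their
condition (H3), and substituting (H3) into it gives their statement. We also
show that (H3), as printed, is never satisfied, and that the printed error term
is too small for semi-dispersing billiards. Our estimate applies to these billiards.
\end{abstract}

\centerline{AMS classification numbers: 37D50, 37A25, 60K05}

\tableofcontents

\section{Introduction and the main results}

\subsection{Motivation and earlier work}

For a map $\cF\colon\cM\to\cM$ with an invariant probability $\mu$, write
\[
 C_n(f,g)=\mu(f\circ\cF^n\cdot g)-\mu(f)\mu(g).
\]
Many slowly mixing billiards become uniformly hyperbolic after inducing on a set
$M\subset\cM$. One then expects $C_n$ to be governed by the hitting time $R$ of
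$M$. Upper bounds of this kind come from Young's towers \cite{Y98,Y99}; see
\cite{M04,CZ05,CZ08}. The main theorem of Vaienti and Zhang
\cite[Theorem~1.3]{VZ} gives the leading term. It states that, under their
conditions (H1)--(H3), for observables supported in $M$ and for large $n$,
\begin{gather}
 C_n(f,g)=\mu(R>n)\mu(f)\mu(g)+E(f,g,n),\label{defE}\\
 |E(f,g,n)|\le C\|f\|\,\|g\|\bigl(\mu(R>n)/n+\mu(R>n)^2\bigr).\label{VZ}
\end{gather}

Their argument builds a growth lemma and a coupling lemma for $\cF$, and uses
Rogozin's results on algebras of power series. The closest later work is by Bruin,
Melbourne and Terhesiu \cite{BMT}. They start from a Young tower for the induced
map and apply the operator renewal theorem of Sarig and Gou\"ezel \cite{S,G},
which rests on spectral perturbation theory and noncommutative Wiener lemmas.

We start from the same tower as \cite{BMT}. Apart from textbook facts, the only
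other result used in proving the general estimates is the renewal theorem of
Erd\H{o}s, Feller and Pollard, which gives no rate. There are three steps, each
proved in full.
\begin{enumerate}
\item We make the columns of the tower independent (Section~\ref{sec:tower}).
This construction is due to Zweim\"uller \cite{Z} and to Korepanov \cite{K}, who
used it for invariance principles. Comparing the tower with the set of points
that rarely return to $M$ goes back to \cite{M04,CZ05}.
\item We estimate the resulting scalar renewal sequence (Section~\ref{sec:ren}).
Such estimates are classical \cite{Ro}. We obtain them from the qualitative
theorem by a Neumann series, a device familiar from Newman's proof of Wiener's
lemma \cite{N}.
\item We cut $f$ and $g$ into pieces whose correlations factor exactly
(Section~\ref{sec:proof}). The cutting is a martingale version of Sinai's
reduction to one-sided observables; compare \cite[Appendix~B]{MT}.
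\end{enumerate}
The contribution of this paper is the combination of these steps, together with
the analysis of (H3) and of the error term in Lemma~\ref{lem:Xi} and
Proposition~\ref{prop:lower}.

\subsection{Assumptions}

As in \cite{VZ}, $\cF$ is an invertible hyperbolic map with singularities,
$\mu$ is a mixing SRB measure, and $\mu(M)>0$. Put
$R(x)=\min\{n\ge1:\cF^nx\in M\}$ for $x\in\cM$. The induced map $F=\cF^R$ on $M$
preserves $\mu_M=\mu(\,\cdot\,|M)$. Let $M_n=M\cap(R=n)$.

Condition \textbf{(H1)} of \cite{VZ} asks that $F$ be uniformly hyperbolic, with
the usual bounds on singularities, distortion and holonomy, and with a one-step
expansion estimate of some exponent $q_0$. We use only the following
consequence, which concerns the induced map and says nothing about slow mixing.

\medskip\noindent\textbf{(Y) $F$ has a Young tower with exponential tails.}
There are a countable set $A$, a probability $m$ on $A^{\IZ}$ invariant under the
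left shift $S$, a measurable map $\pi\colon A^{\IZ}\to M$ and a function
$\sigma\colon A\to\{1,2,\dots\}$ with the following properties, up to null sets.
(A function on $A$ is also regarded as a function of the coordinate $x_0$.)
\begin{itemize}
\item[(y1)] $\pi(Sx)=F^{\sigma(x_0)}\pi x$, and $m(e^{t\sigma})<\infty$ for some
$t>0$. For measurable $h\ge0$,
\[
 \mu_M(h)=\frac1{m(\sigma)}\int\sum_{0\le k<\sigma(x_0)}h(F^k\pi x)\,dm(x).
\]
\item[(y2)] Sequences with the same $(x_i)_{i\ge0}$ are mapped into one stable
manifold, and sequences with the same $(x_i)_{i<0}$ into one unstable manifold.
For $0\le k<\sigma(x_0)$, the value $R(F^k\pi x)$ depends only on $x_0$ and $k$.
\item[(y3)] Let $m^+$ be the law of $(x_i)_{i\ge0}$, and let $a_*$ denote
push-forward by $y\mapsto ay$. Then $m^+=\sum_{a\in A}a_*(J_am^+)$, where $J_a>0$
and $\Lip(\ln J_a)\le K$ for a constant $K>0$. Here $\Lip$ refers to the metric
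$\theta^{\min\{i\ge0:\,y_i\ne y_i'\}}$, for some $\theta\in(0,1)$.
\end{itemize}
This is Young's structure \cite{Y98}, with points of the base coded by their
itineraries. For the billiards in question, where $q_0=1$, it comes from
\cite{C99}; see \cite[Sections~4--5]{CZ05}. For general $q_0$ it is given by
Theorem~1 of the preprint \cite{CWZ}. We state our theorems under (Y).

\medskip\noindent\textbf{(H2) Return times.} $\mu(M_n)=n^{-1-\alpha_0}L(n)$, with
$L$ slowly varying and $\alpha_0>1$.

\medskip
In \cite{VZ} it is also assumed that $\alpha_0\ge2$, that the system is time
reversible and that the cells $M_n$ obey some geometric bounds. We need none of this.

Fix any $b>0$ and set
\[
 N_n=\sum_{i=1}^n\bI_M\circ\cF^i,\qquad k_n=\lfloor(b\ln n)^2\rfloor+1,\qquad
 C_{n,b}=(N_n<k_n),
\]
\[
 r_n=\mu(M\cap(R>n)),\qquad c_n=\mu(M\cap C_{n,b}).
\]
By invariance and (H2), $\mu(R>n)=\sum_{j\ge n}r_j\asymp nr_n\asymp
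L(n)n^{1-\alpha_0}$. The last condition of \cite{VZ} is the following.

\medskip\noindent\textbf{(H3) Points with few returns.}
$\mu(C_{n,b})=\cO(\mu(R>n))$ and $c_n=\cO(r_n)$.

\medskip
We do not assume (H3) unless we say so. Instead, our bounds are written in terms
of $c_n$ and
\[
 \Xi_n=\sum_{j\ge n}\Bigl(\frac{c_j}{k_j}-r_j\Bigr).
\]
Here $c_j$ is the measure of the event that $k_j$ consecutive excursions from $M$
last longer than $j$ in total. So $\Xi_n$ is small when this usually happens
because of a single long excursion.

A \emph{weight} is a positive nonincreasing sequence $(w_n)_{n\ge0}$ that is
regularly varying of index $-\alpha_0$. For each weight there are $C,\kappa>0$ with
\begin{equation}\label{w}
 w_{\lfloor n/k\rfloor}\le Ck^{\kappa}w_n,\qquad \sum_{j\ge n}w_j\le C(n+1)w_n
 \qquad(n\ge0,\ k\ge1).
\end{equation}
The sequence $r_n$ is a weight. Since $c_n\le k_nr_{\lfloor n/k_n\rfloor}\le
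Ck_n^{\kappa+1}r_n$, some weight always dominates $c_n$. Given a weight, put
\[
 \zeta_n=w_n\sum_{j=1}^njw_j .
\]
Then $w_n+n^2w_n^2=\cO(\zeta_n)$ and $\zeta_n=o(nw_n)$. If $\alpha_0>2$, then
$\zeta_n=\cO(w_n)$. For $w_n\asymp n^{-\alpha_0}$ this is the error term of \cite{G}.

\subsection{Main results}

For $x,y$ on one stable (resp.\ unstable) manifold, let $s_-(x,y)$ (resp.\
$s_+(x,y)$) count the returns to $M$ made by their backward (resp.\ forward)
orbits before singularities separate them. Fix $\beta\in(0,1)$. The class
$\cH^-(\gamma)$ consists of the bounded $f$ with $|f(x)-f(y)|\le
H\beta^{\gamma s_-(x,y)}$ on stable manifolds, and $\|f\|$ is $\|f\|_\infty$ plus
the best constant $H$. The class $\cH^+(\gamma)$ is defined with $s_+$ and unstable
manifolds. (In \cite{VZ} the metric is written out only on $M$ and only for $s_+$.
We follow the way it is used in the proofs there.)

Below, $f\in\cH^-(\gamma_f)$ and $g\in\cH^+(\gamma_g)$, with any
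$\gamma_f,\gamma_g>0$. Constants may depend on the system, $b$, the weight and
these exponents, but not on $f$, $g$ or $n$.

\begin{theorem}\label{thm:upper}
Assume {\rm(Y)} and {\rm(H2)}. If $\mu(C_{n,b})=\cO(\mu(R>n))$, or if
$\Xi_n=\cO(\mu(R>n))$, then
\[
 |C_n(f,g)|\le C\|f\|\,\|g\|\,\mu(R>n)\qquad(n\ge1).
\]
\end{theorem}

This is \cite[Theorem~1.1]{VZ}, with the factor $L(n)$ that appears in the proof
there, and with only the first half of (H3).

\begin{theorem}\label{thm:main}
Assume {\rm(Y)} and {\rm(H2)}, and let $w$ be a weight with $c_n=\cO(w_n)$. If $f$
and $g$ are supported in $M$, then the error in \eqref{defE} satisfies
\[
 |E(f,g,n)|\le C\|f\|\,\|g\|\,w_n+|\mu(f)\mu(g)|\,(2\Xi_n+C\zeta_n)\qquad(n\ge1).
\]
\end{theorem}

\begin{corollary}[{\cite[Theorem~1.3]{VZ}}]\label{cor:VZ}
Under {\rm(H1)--(H3)}, the bound \eqref{VZ} holds for $f,g$ supported in $M$ and all
large $n$.
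\end{corollary}

\begin{proof}
By (H3) we may take $w_n=r_n\asymp\mu(R>n)/n$. Also $c_j/k_j\le r_j/2$ for large
$j$, and $\zeta_n=o(\mu(R>n))$. Hence $2\Xi_n+C\zeta_n\le0$ for large $n$, and
Theorem~\ref{thm:main} gives \eqref{VZ}.
\end{proof}

\noindent\textbf{Remark.} This computation exposes a defect in the printed
statement. Lemma~\ref{lem:Xi} shows, without using (Y), that $\Xi_n\ge0$ always,
whereas $c_n=\cO(r_n)$ makes $\Xi_n$ negative. So \emph{no system satisfies both
{\rm(H2)} and the second half of {\rm(H3)}}, and Corollary~\ref{cor:VZ} is true but
empty. We do not offer that observation as the simplification.
Theorems~\ref{thm:upper} and~\ref{thm:main} are proved without it, and
Theorem~\ref{thm:main} applies to every system with (Y) and (H2). For actual
systems its bound is larger than \eqref{VZ}. Some loss is unavoidable, since
\eqref{VZ} fails for semi-dispersing billiards (Section~\ref{sec:lower}).

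\medskip
The condition checked in \cite[Section~9]{VZ} for semi-dispersing billiards and
for billiards with cusps is a different one.

\medskip\noindent\textbf{(H3$'$)} There are $q\in(0,1)$ and $p,C>0$ such that
$\mu(R\circ F^i>n^{1-q}\mid M_n)\le Cn^{-p}$ for all large $n$ and
$1\le i\le(b\ln n)^2$.

\medskip
By the Remark, (H3) cannot hold in these examples, although \cite{VZ} derives it
from (H3$'$). The intended asymptotic formula does follow from (H3$'$).

\begin{theorem}\label{thm:app}
Assume {\rm(Y)}, {\rm(H2)} and {\rm(H3$'$)}. Then the conclusion of
Theorem~\ref{thm:upper} holds. Moreover, there is $\delta>0$ such that, for $f,g$
supported in $M$,
\[
 |E(f,g,n)|\le C\|f\|\,\|g\|\,n^{-\delta}\mu(R>n)\qquad(n\ge1).
\]
\end{theorem}

For these two classes of billiards the leading term was established in
\cite{BMT}. See \cite{BK} for related comparisons of return times.

\section{A Bernoulli tower for the original map}\label{sec:tower}

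\subsection{Construction of the tower}

\begin{lemma}[after \cite{Z,K}]\label{lem:iid}
There is a coding that satisfies {\rm(y1)} and {\rm(y2)} and in which $m$ is a
product measure.
\end{lemma}

\begin{proof}
Choose $B$ with $B':=K+\theta B<B$, and put $\eps=e^{-B}(1-B'/B)$. Call a
probability density $\rho$ for $m^+$ \emph{regular} if $\Lip(\ln\rho)\le B$. For
regular $\rho$, (y3) gives $\rho m^+=\sum_ap_a\,a_*(\rho_am^+)$. Here $(p_a)$ is a
probability vector, and $\rho_a(y)$ is the probability density proportional to
$J_a(y)\rho(ay)$. Thus $\Lip(\ln\rho_a)\le B'$ and $\rho_a\ge e^{-B}$. On
$[-B,\infty)$ the derivative of $t\mapsto\ln(e^t-\eps)$ is at most $B/B'$. So
$\rho_a'=(\rho_a-\eps)/(1-\eps)$ is regular, and
\[
 \rho m^+=\sum_ap_a\,a_*\bigl(\eps m^++(1-\eps)\rho_a'm^+\bigr).
\]
Start with $\rho=1$ and apply this repeatedly to the remainders $\rho_a'$. We obtain
a probability $P$ on nonempty finite words $\xi$ such that
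\begin{equation}\label{regen}
 m^+=\sum_\xi P(\xi)\,\xi_*m^+,\qquad P(|\xi|=k)=\eps(1-\eps)^{k-1}.
\end{equation}
Iterating \eqref{regen} shows that $m^+$ is the law of a concatenation of
independent words with law $P$.

Take the words as the new alphabet, with measure $P^{\IZ}$. Let $\sigma(\xi)$ be
the sum of $\sigma$ over the letters of $\xi$. Replace $\pi$ by $\pi\circ\cat$,
where $\cat\omega$ is the concatenation in which $\omega_0$ starts at position $0$.
The formula
\[
 m'(h)=\eps\int\sum_{0\le k<|\omega_0|}h(S^k\cat\omega)\,dP^{\IZ}(\omega)
\]
defines an ergodic $S$-invariant probability, since it is a factor of a tower
over a Bernoulli shift. Its one-sided marginal dominates the invariant measure
$\eps m^+$, so it equals $m^+$ by ergodicity. Hence $m'=m$. In particular, $\cat$
pulls null sets back to null sets, and the new coding inherits (y2) and both
identities in (y1).

It remains to check the exponential moment. Let $[\xi]$ be the cylinder of $\xi$.
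Since $\sum_aJ_a=1$ and $J_a\le e^Km[a]$, we have
\[
 \sum_aJ_ae^{2t\sigma(a)}\le\lambda_t:=1+e^Km(e^{2t\sigma}-1),
 \qquad\text{so}\qquad \sum_{|\xi|=k}m[\xi]e^{2t\sigma(\xi)}\le\lambda_t^k.
\]
By \eqref{regen}, $P(\xi)\le m[\xi]$. The Cauchy--Schwarz inequality gives
$\sum_{|\xi|=k}P(\xi)e^{t\sigma(\xi)}\le((1-\eps)^{k-1}\lambda_t^k)^{1/2}$. This is
summable in $k$ for small $t>0$, because $\lambda_t\to1$ as $t\to0$.
\end{proof}

From now on $m$ is this product measure, and sequences are denoted by $\omega$.
Put $\varphi(\omega_0)=\sum_{0\le k<\sigma(\omega_0)}R(F^k\pi\omega)$ and
\[
 \Delta=\{(\omega,\ell):0\le\ell<\varphi(\omega_0)\},\qquad
 \pi(\omega,\ell)=\cF^\ell\pi\omega .
\]
The invertible map $T\colon\Delta\to\Delta$ raises $\ell$ by one, and sends the top
of a column to $(S\omega,0)$. Thus $\pi\circ T=\cF\circ\pi$. By (y1) and Kac's
formula, $\bar\varphi=m(\varphi)$ is finite, and the $T$-invariant probability
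$\nu=\bar\varphi^{-1}(m\times\text{counting})$ projects to $\mu$. Functions on
$\cM$ are lifted to $\Delta$ without change of notation.

Let $\hat M=\pi^{-1}M$. This set is determined by $(\omega_0,\ell)$, contains the
base $(\ell=0)$, and has exactly $\sigma(\omega_0)$ levels in each column. The time
of the next visit to the base is $\tau=\varphi(\omega_0)-\ell$, and $\tau\ge R$.

Let $d$ be the greatest common divisor of the values that $\varphi$ takes with
positive probability. The restriction of $\nu$ to $(\ell\equiv s \bmod d)$ projects
to an $\cF^d$-invariant measure of mass $1/d$ that is dominated by $\mu$. Since
$\cF$ is mixing, $\cF^d$ is ergodic. Therefore
\begin{equation}\label{period}
 \nu(h\,\bI_{\ell\equiv s\bmod d})=\mu(h)/d\qquad(h\in L^1(\mu),\ s\in\IZ).
\end{equation}

\subsection{Returns to the base}

\begin{lemma}\label{lem:Xi}
$\mu(1\le N_n\le k_n/2)\le2\Xi_n$. In particular, $\Xi_n\ge0$.
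\end{lemma}

\begin{proof}
Let $h_n=\int(1-N_n/k_n)_+\,d\mu$. Since $N_{n+1}=(\bI_M+N_n)\circ\cF$ and
$k_{n+1}\ge k_n$,
\[
 h_{n+1}\ge\int\Bigl(1-\frac{\bI_M+N_n}{k_n}\Bigr)_+d\mu=h_n-\frac{c_n}{k_n}.
\]
By the ergodic theorem $h_n\to0$. Hence $h_n\le\sum_{j\ge n}c_j/k_j=\mu(R>n)+\Xi_n$.
On the other hand, $h_n\ge\mu(R>n)+\frac12\mu(1\le N_n\le k_n/2)$.
\end{proof}

\begin{lemma}\label{lem:tails}
The sequence $\eta_n=\nu(\sigma>k_n/2)$ decays faster than any power of $n$, and
\begin{align}
 \nu(\tau>n)&\le\mu(C_{n,b})+\eta_n,\label{t1}\\
 \nu(\tau>n)-\mu(R>n)=\nu(R\le n<\tau)&\le2\Xi_n+\eta_n,\label{t2}\\
 \nu(\hat M\cap(\varphi>2n))&\le2c_n+\eta_n.\label{t3}
\end{align}
\end{lemma}

\begin{proof}
We have $\nu(\sigma>k)=\int_{\hat M\cap(\sigma>k)}R\,d\nu$. The domain of
integration has measure $\bar\varphi^{-1}m(\sigma\bI_{\sigma>k})$, which is
exponentially small in $k$. By (H2), $R\in L^s(\mu_M)$ for $1<s<\alpha_0$. H\"older's
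inequality gives $\nu(\sigma>k)\le Ce^{-ck}$ with $c>0$, which proves the first claim.

Now consider a point of $\Delta$ with $\sigma\le k_n/2$, and let $x$ be its
projection. If $\tau>n$, its next $n$ iterates stay in the same column, so
$N_n(x)\le k_n/2$. This gives \eqref{t1}, and with Lemma~\ref{lem:Xi} it gives
\eqref{t2}.

If $x\in M$ and $\varphi>2n$, then $\tau>n$ or $\ell>n$. In the first case
$x\in M\cap C_{n,b}$. In the second, fewer than $k_n$ of the previous $n$ iterates of
$x$ lie in $M$, so $F^{-k_n}x\in M\cap C_{n,b}$. Since $F$ preserves $\mu_M$,
\eqref{t3} follows.
\end{proof}

\section{Renewal estimates}\label{sec:ren}

The \emph{renewal times} are the sums $\varphi(\omega_0)+\dots+\varphi(\omega_{k-1})$,
$k\ge0$. Define
\[
 u_n=\frac{\bar\varphi}{d}\,m\bigl(d\lfloor n/d\rfloor\text{ is a renewal time}\bigr),
\]
so that $u_n=0$ for $n<0$. The Erd\H{o}s--Feller--Pollard theorem \cite{EFP} says
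that, for i.i.d.\ positive integer steps with finite mean and greatest common
divisor $1$, the probability of a renewal at $n$ tends to the reciprocal of the
mean. Applied to $\varphi/d$, it gives $u_n\to1$.

\begin{lemma}\label{lem:ren}
If $m(\varphi>n)=\cO(w_n)$ for a weight $w$, then
\[
 |u_n-u_{n-1}|\le Cw_n,\qquad u_n=1+\nu(\tau>n)+\cO(\zeta_n).
\]
\end{lemma}

\begin{proof}
Put $q_j=m(\varphi>j)/\bar\varphi$. Then $\sum_{j\ge0}q_j=1$ and
$\nu(\tau>n)=\sum_{j\ge n}q_j$. Replacing $\varphi$ by $\varphi/d$ replaces $u_n$ and
$\nu(\tau>n)$ by their values at $dn$. By \eqref{w}, we may therefore assume $d=1$.

Decomposing according to the last renewal up to time $n$ gives
\begin{equation}\label{last}
 \sum_{j=0}^nq_ju_{n-j}=1\qquad(n\ge0).
\end{equation}
Thus $\delta_n=u_n-u_{n-1}$ satisfies $q*\delta=\mathbf e$, where
$\mathbf e=(1,0,0,\dots)$. Let $\delta'=\delta\,\bI_{[0,N]}$ and
$\rho=\mathbf e-q*\delta'$. Then $\rho_n=0$ for $n\le N$. For $j\ge1$, summation by
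parts gives
\[
 -\rho_{N+j}=\sum_{i=0}^N\delta_iq_{N+j-i}
 =\sum_{l\ge1}(u_N-u_{N-l})(q_{j+l-1}-q_{j+l}).
\]
Since $q$ is nonincreasing, $\|\rho\|_{\ell^1}\le\sum_{l\ge1}q_l|u_N-u_{N-l}|$. This
tends to $0$ as $N\to\infty$, by dominated convergence. Fix $N$ with
$\|\rho\|_{\ell^1}\le1/2$.

As $\delta'$ has finite support, $|\rho_n|\le Cw_n$. In each term of the convolution
$(\rho^{*k})_n$, one of the $k$ indices is at least $n/k$. Hence, by \eqref{w},
\[
 |(\rho^{*k})_n|\le k\,2^{1-k}\sup_{j\ge n/k}|\rho_j|\le Ck^{\kappa+1}2^{-k}w_n .
\]
Now $\delta*(\mathbf e-\rho)=\delta'$, so $\delta=\delta'*\sum_{k\ge0}\rho^{*k}$. This
proves $|\delta_n|\le Cw_n$.

For the second claim put $Q_n=\sum_{j>n}q_j$, and rewrite \eqref{last} as
\[
 u_n(1-Q_n)=1+\sum_{j=0}^nq_j(u_n-u_{n-j}).
\]
By the first claim and \eqref{w}, a term with $j\le n/2$ is $\cO(w_n\,jw_j)$, and a
term with $i=n-j<n/2$ is $\cO(w_n(i+1)w_i)$. So the sum is $\cO(\zeta_n)$. Finally,
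$Q_n=\nu(\tau>n)+\cO(w_n)$ and $Q_n^2=\cO(n^2w_n^2)=\cO(\zeta_n)$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper} and Theorem \ref{thm:main}}\label{sec:proof}

Both theorems follow from one estimate.

\begin{proposition}\label{prop:factor}
Let $w$ be a weight. Take either $X=\Delta$ and $\eps_n=(n+1)w_n$, or $X=\hat M$ and
$\eps_n=w_n$. Suppose that $\nu(X\cap(\varphi>n))=\cO(\eps_n)$. Then
$m(\varphi>n)=\cO(w_n)$, and for $f,g$ whose lifts vanish outside $X$,
\[
 \mu(f\circ\cF^n\cdot g)=u_n\,\mu(f)\mu(g)+\cO(\|f\|\,\|g\|\,\eps_n).
\]
\end{proposition}

\begin{proof}
A column with $\varphi>n$ has at least $n+1$ levels in $\Delta$, and at least one in
$\hat M$. This gives the first claim, so Lemma~\ref{lem:ren} applies. Assume
$\|f\|=\|g\|=1$.

\medskip\noindent\textbf{Step 1. Cutting the observables.}
For $k\ge0$ put
\[
 t_k^-=\ell+\varphi(\omega_{-1})+\dots+\varphi(\omega_{-k}),\qquad
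 t_k^+=\tau+\varphi(\omega_1)+\dots+\varphi(\omega_k).
\]
The orbit of $(\omega,\ell)$ visits the base exactly at the times $-t_k^-$ and
$t_k^+$. Let $\cA_k^-$ be the $\sigma$-algebra generated by $\ell$ and
$(\omega_i)_{i\ge-k}$, and $\cA_k^+$ the one generated by $\ell$ and
$(\omega_i)_{i\le k}$.

Take two points in one atom of $\cA_k^-$. By (y2), their images under $T^{-t_k^-}$
project to one stable manifold, and at least $k$ returns to $M$ have occurred since
then. Likewise, two points in one atom of $\cA_k^+$ project to one unstable manifold
after $t_k^+$ steps. Hence, for some $\vartheta\in(0,1)$,
\[
 |f-\nu(f|\cA_k^-)|\le C\vartheta^k,\qquad |g-\nu(g|\cA_k^+)|\le C\vartheta^k .
\]
Let $f^{(0)}=\nu(f|\cA_0^-)$ and $f^{(k)}=\nu(f|\cA_k^-)-\nu(f|\cA_{k-1}^-)$ for
$k\ge1$. Define $g^{(k)}$ in the same way from $\cA_k^+$. These functions are bounded
by $C\vartheta^k$. They vanish outside $X$, since $X\in\cA_0^-\cap\cA_0^+$. Regroup
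them by time:
\[
 f_j=\sum_{k\ge0}f^{(k)}\bI_{t_k^-=j},\qquad g_i=\sum_{k\ge0}g^{(k)}\bI_{t_k^+=i}.
\]
Then $f=\sum_jf_j$ and $g=\sum_ig_i$, and $\sum_j|f_j|+\sum_i|g_i|\le C$.

If $t_k^\pm>n$, then one of $\varphi(\omega_0),\dots,\varphi(\omega_{\pm k})$ exceeds
$n/(k+1)$. For $i\ne0$, the letter $\omega_i$ has the same law under $\nu$ as under
$m$. So \eqref{w} gives $\nu(X\cap(t_k^\pm>n))\le C(k+1)^{\kappa+1}\eps_n$.
Multiplying by $\vartheta^k$ and summing over $k$, we get
\begin{equation}\label{pieces}
 \sum_{j>n}\nu(|f_j|)+\sum_{i>n}\nu(|g_i|)\le C\eps_n .
\end{equation}

\medskip\noindent\textbf{Step 2. Exact factorization.}
For $z\in\Delta$, the equality $t_k^-(T^jz)=j$ says that $z=(\omega,0)$ and that
$T^jz$ lies in the column over $S^k\omega$. In that case $f^{(k)}(T^jz)$ is
determined by $(\omega_s)_{s\ge0}$. So $H=f_j\circ T^j$ is supported on the base, and
depends there only on $(\omega_s)_{s\ge0}$. In the same way, $G=g_i\circ T^{-i}$ is
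supported on the base, and depends there only on $(\omega_s)_{s<0}$.

For $n'=n-i-j\ge0$ it follows that
\[
 \nu(g_i\cdot f_j\circ T^n)=\nu(G\cdot H\circ T^{n'})
 =\frac1{\bar\varphi}\sum_{k\ge0}
 m\bigl(G\cdot\bI_{\varphi(\omega_0)+\dots+\varphi(\omega_{k-1})=n'}\cdot H\circ S^k\bigr).
\]
The three factors depend on disjoint sets of coordinates, so they are independent.
Since $m(G)=\bar\varphi\,\nu(g_i)$ and $m(H)=\bar\varphi\,\nu(f_j)$, we obtain
\begin{equation}\label{exact}
 \nu(g_i\cdot f_j\circ T^n)=d\,\bI_{i+j\equiv n\bmod d}\;u_{n-i-j}\,\nu(g_i)\nu(f_j).
\end{equation}

\medskip\noindent\textbf{Step 3. Summation.}
Let $I_n$ be the set of pairs $i,j\le n/4$ with $i+j\equiv n\bmod d$. By
\eqref{pieces} and \eqref{exact},
\[
 \mu(f\circ\cF^n\cdot g)=d\sum_{I_n}u_{n-i-j}\,\nu(g_i)\nu(f_j)+\cO(\eps_n).
\]
By Lemma~\ref{lem:ren}, replacing $u_{n-i-j}$ by $u_n$ costs at most
$Cw_n\sum_{I_n}(i+j)\,\nu(|g_i|)\,\nu(|f_j|)$. This last sum is always $\cO(n)$. When
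$X=\hat M$ it is $\cO(1)$, by \eqref{pieces} and $\sum w_n<\infty$. In both cases the
cost is $\cO(\eps_n)$.

By \eqref{pieces}, dropping the restriction $i,j\le n/4$ then costs another
$\cO(\eps_n)$. Finally, modulo $d$ we have $t_k^-\equiv\ell$ and $t_k^+\equiv-\ell$.
So \eqref{period} gives $\sum_{j\equiv s}\nu(f_j)=\mu(f)/d$ and
$\sum_{i\equiv s}\nu(g_i)=\mu(g)/d$ for every residue $s$. Therefore
$d\sum_{i+j\equiv n}\nu(g_i)\nu(f_j)=\mu(f)\mu(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By \eqref{t1} or \eqref{t2}, $\nu(\tau>n)=\cO(nr_n)$. In a column with $\varphi>2n$, at
least half of the levels have $\tau>n$, so $\nu(\varphi>2n)\le2\nu(\tau>n)$. Thus
Proposition~\ref{prop:factor} applies with $X=\Delta$ and $w_n=r_n$.
Lemma~\ref{lem:ren} gives $u_n=1+\cO(nr_n)$, and $nr_n\asymp\mu(R>n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{t3}, Proposition~\ref{prop:factor} applies with $X=\hat M$. Together with
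Lemma~\ref{lem:ren}, it gives
\begin{equation}\label{precise}
 E(f,g,n)=\mu(f)\mu(g)\bigl(\nu(R\le n<\tau)+\cO(\zeta_n)\bigr)
 +\cO(\|f\|\,\|g\|\,w_n).
\end{equation}
Now apply \eqref{t2} and $\eta_n=\cO(\zeta_n)$.
\end{proof}

\noindent\textbf{Remark.} Formula \eqref{precise} needs only
$\nu(\hat M\cap(\varphi>n))=\cO(w_n)$. So for $\alpha_0>2$ the bound \eqref{VZ} holds
exactly as printed whenever
\[
 \nu(\hat M\cap(\varphi>n))+\nu(R\le n<\tau)=\cO(r_n).
\]
Unlike (H3), this condition can be satisfied. It holds, for example, when $F$ has a
product coding with $\sigma\equiv1$.

\section{Applications to hyperbolic systems}

\subsection{Proof of Theorem \ref{thm:app}}

Theorems~\ref{thm:upper} and~\ref{thm:main} hold for every $b>0$. We use them with
$b/2$, where $b$ is the constant in (H3$'$), and define $k=k_n$, $c_n$ and $\Xi_n$
accordingly. Put
\[
 \eps=\min\Bigl\{q,\ \frac12,\ \frac p{1+\alpha_0+p}\Bigr\},\qquad t=n^{1-\eps},
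\]
and let $n$ be large.

For $x\in M\cap C_{n,b/2}$, the $k$ numbers $R(F^ix)$, $0\le i<k$, have sum greater
than $n$. Either one of them exceeds $n-kt$, or two of them lie in $(t,n]$. In the
second case there are $i<j<k$ and $l\in(t,n]$ such that $F^ix\in M_l$ and
$R(F^jx)>t\ge l^{1-q}$. Since $l>\sqrt n$, we have $j-i\le(b\ln l)^2$, so (H3$'$)
applies. By invariance and (H2),
\[
 c_n\le k\,r_{\lfloor n-kt\rfloor}+Ck^2t^{-p}r_{\lfloor t\rfloor}
 \le k\,r_n+\cO(n^{-\alpha_0-\eps/2}).
\]
Here we used $r_{\lfloor n-kt\rfloor}-r_n\le t\,n^{-1-\alpha_0+o(1)}$ and
$(1-\eps)(\alpha_0+p)\ge\alpha_0+\eps$.

Hence $0\le\Xi_n=\cO(n^{1-\alpha_0-\eps/2})$, and Theorem~\ref{thm:upper} applies. For
any weight dominating $c_n$ we have $\zeta_n=n^{-\min\{\alpha_0,\,2\alpha_0-2\}+o(1)}$.
So Theorem~\ref{thm:main} gives the second claim, with any positive
$\delta<\min\{\eps/2,\alpha_0-1\}$. \qed

\subsection{The error term for semi-dispersing billiards}\label{sec:lower}

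\begin{proposition}\label{prop:lower}
Assume {\rm(Y)} and {\rm(H2)} with $\alpha_0\ge2$. Suppose that $R$ is bounded on the
base of the tower, and that $\mu(R\circ F>c\sqrt l\mid M_l)\ge c$ for some $c>0$ and
all large $l$. Then there is $c'>0$ such that, for $f,g$ supported in $M$ with
$\mu(f)\mu(g)\ne0$,
\[
 \liminf_{n\to\infty}\frac{\sqrt n\;E(f,g,n)}{\mu(R>n)\,\mu(f)\mu(g)}\ge c'.
\]
In particular, \eqref{VZ} fails.
\end{proposition}

\begin{proof}
Let $M_l'=M_l\cap(R\circ F>c\sqrt l)$, and let $n$ be large. The sets
$\cF^{l-j}M_l'$, for $l>n$ and $n-c\sqrt n\le j\le n$, are disjoint. Their total
measure is at least $c^2\sqrt n\,r_n$.

A point of $\cF^{l-j}M_l'$ first visits $M$ at time $j\le n$. It does so at a point
where $R>c\sqrt n$, so this is not a visit to the base. Its second visit to $M$ comes
after time $n$. Hence $\nu(R\le n<\tau)\ge c^2\sqrt n\,r_n$. Since
$\zeta_n=n^{-\alpha_0+o(1)}$, the claim follows from \eqref{precise}.
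\end{proof}

For semi-dispersing billiards in a rectangle, $F$ is the collision map of a Lorentz
gas with infinite horizon, and $\mu(M_l)\asymp l^{-3}$. The components of $M_l$ shrink
to points as $l\to\infty$. The stable manifolds of Young's base have length bounded
below, and $R$ is constant on each of them, so $R$ is bounded on the base. The
standard estimate $\mu(F^{-1}M_k\mid M_l)\asymp(l+k)/k^3$, for
$\sqrt l\lesssim k\lesssim l^2$, is recalled in \cite[Section~9.2]{VZ}. Summing it
over $k\asymp\sqrt l$ gives the other hypothesis.

So in this example $|E(f,g,n)|$ is at least of order $n^{-3/2}$ when
$\mu(f)\mu(g)\ne0$, whereas \eqref{VZ} would give $\cO(n^{-2})$. No correction of (H3)
that covers these billiards can keep the printed error term.

\end{document}
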